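# The intersection ring of valuated matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hampe showed that the ring spanned by Bergman fans of matroids is generated in corank one, has a basis counted by Eulerian numbers, satisfies Poincaré duality, and is rationally a polytope algebra. We extend this to valuated matroids over any value group Γ ⊆ ℝ. More generally, for every tropical linear space L we determine the group of all cycles in L with alcoved cells. It is a ring generated over ℤ by hyperplane sections, with a quadratic presentation and an explicit basis of tropical linear subspaces of L. We also find all linear relations among tropical linear spaces, and identify their ring integrally with a polytope algebra of regular subdivisions.

## 1. Introduction

### Previous results

Hampe [Ha] identified the ring 𝕄ₙ spanned by Bergman fans on n elements with the Chow ring of the permutohedral variety. The strongest extensions known to me are the following.

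- **Inside a Bergman fan.** The Minkowski weights on the Bergman fan of a loopless matroid N form its Chow ring [FY, AHK]. Backman, Eur and Simpson [BES] showed that hyperplanes centred at the origin generate this ring, and gave a basis of relative nested quotients of N. A quadratic presentation appears in [LLPP, La].
- **Linear relations.** Building on [DF], Eur, Huh and Larson [EHL] proved that valuative and homological equivalence of matroids coincide.
- **Cycles that are not fans.** Allermann, Hampe and Rau [AHR] showed that every tropical cycle in ℝⁿ is a sum of translated fans, and hence that hypersurfaces of arbitrary degree generate all cycles. Gross and Shokrieh [GS] identified cycles on a tropical manifold with cocycles, which are glued from local piecewise polynomials.

The first two items concern only trivial valuations. The third gives no basis or presentation, and no global generators on a general tropical linear space. The extension to regular subdivisions of matroid polytopes is proposed in [Ha, §6.3].

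### The main theorem

Fix E = {1,…,n} and a subgroup Γ ⊆ ℝ. Write $e_S=\sum_{i\in S}e_i$ and $x(S)=\sum_{i\in S}x_i$. Let ∧ denote minimum and $P^\circ$ relative interior.

Let $\mu:\binom Er\to\Gamma\cup\{\infty\}$ be a valuated matroid whose underlying matroid M is loopless. For $p\in\mathbb R^E$, the sets B maximizing $p(B)-\mu(B)$ are the bases of a matroid $\mu_p$. The tropical linear space of μ is
$$L=L(\mu)=\{p\in\mathbb R^E:\mu_p\text{ is loopless}\},$$
with all weights 1. An ordinary matroid N is a valuated matroid with values 0 and ∞, and L(N) is its Bergman fan.

A nonempty polyhedron is *alcoved* if it is defined by inequalities $x_i-x_j\le\gamma$ with γ ∈ Γ. Let Z(L) be the group of integer-weighted tropical cycles in L that admit a decomposition into alcoved cells, graded by codimension.

A *form* is a function $\min_i(a_i+x_i)$ with $a_i\in\Gamma\cup\{\infty\}$ not all infinite. Let V be the set of restrictions of forms to L. Define
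$$A(\mu)=\mathbb Z[h_f:f\in V]\Big/\Big(h_{x_i},\ \ h_{f+\gamma}-h_f,\ \ (h_{f\wedge g}-h_f)(h_{f\wedge g}-h_g)\Big),$$
where i ∈ E, γ ∈ Γ and f, g ∈ V. Write div for the tropical divisor [AR], signed so that forms have effective divisors.

**Theorem A.** *The map*
$$\Phi:A(\mu)\to Z(L),\qquad h_{f_1}\cdots h_{f_d}\mapsto \operatorname{div}f_1\cdots\operatorname{div}f_d\cdot L$$
*is an isomorphism of graded groups. The pairing $A^d(\mu)\times A^{r-1-d}(\mu)\to A^{r-1}(\mu)$ is nondegenerate, and remains so modulo every integer.*

The top degree is free on the Γ-points of $L/\mathbb Re_E$. For Γ = 0 it is ℤ, and the last statement is the usual Poincaré duality.

A stable intersection of tropical linear spaces is a tropical linear space or zero [Sp]. So every alcoved cycle in L is an integer combination of tropical linear subspaces of L.

### The basis

For an alcoved polyhedron $P\subseteq\mathbb R^J$, put
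$$\kappa_{ij}=\kappa^P_{ij}=\sup_{x\in P}(x_i-x_j),\qquad g_i^P(x)=\min_j(\kappa_{ij}+x_j).$$
Indices i and j lie in the same *block* of P if $x_i-x_j$ is constant on P. The forms $g_i^P$ for i in one block S differ by constants. Let $g^P_S$ be any of them. For positive integers $m=(m_S)$ indexed by the blocks, set
$$[P,m]=\prod_S h_{g_S^P}^{\,m_S}.$$

Let F be a nonempty flat of M, and put $L_F=L(\mu|F)\subseteq\mathbb R^F$. The *cells* of $L_F$ are the closures of the sets on which $(\mu|F)_y$ is constant.

Call an alcoved polyhedron P *admissible over F* if it lies in one cell of $L_F$. Then $(\mu|F)_y$ is a fixed matroid $N_P$ for $y\in P^\circ$. Call m *reduced* if $m_S<\operatorname{rk}_{N_P}S$ for every block S.

A *stratum* over F is a polyhedron X = D ∩ Λ, where D is a cell of $L_F$ and Λ ⊆ aff D is an alcoved affine subspace meeting $D^\circ$. Every admissible polyhedron is full-dimensional in a unique stratum. If $i_1<\dots<i_k$ are the least elements of the blocks of X, then the $z_t=x_{i_t}$ are coordinates on Λ.

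A *forest* in X is a possibly empty set of equations $z_t-z_s=\gamma$, with s < t and γ ∈ Γ, that has at most one equation for each t and has a common solution in $X^\circ$. Its *forest polyhedron* is the part of X where the corresponding inequalities $z_t-z_s\ge\gamma$ all hold.

**Theorem B.** *A ℤ-basis of A(μ) consists of 1 and the monomials [P,m], where P is a forest polyhedron in a stratum over a nonempty flat and m is reduced. In particular, Z(L) has a basis of tropical linear subspaces of L.*

For example, when r = 3, the curves in $L/\mathbb Re_E$ have as a basis the divisors of $\min_{i\in F}(x_i-y_i)$. Here F is a flat of rank 2 or 3, and y is a Γ-point of $L_F/\mathbb Re_F$.

### The ring of all valuated matroids

Let $\mathbb M_n^\Gamma$ be the ring spanned by all L(ν), for ν a Γ-valuated matroid on E, under stable intersection. Thus $\mathbb M_n^0$ is Hampe's ring.

A *lifted polytope* is the sum of a polytope in $\mathbb R^E\times\mathbb R$ and the upward vertical ray. Let $\hat P_\nu$ be the lifted polytope with vertices $(e_B,\nu(B))$. Let $\hat\Pi_\Gamma$ be the ℤ-span of the indicator functions of lifted polytopes with vertices in $\mathbb Z^E\times\Gamma$, modulo translations by that group. Minkowski sum makes it a ring.

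**Theorem C.**

1. *$\mathbb M_n^\Gamma=Z(\mathbb R^E)\cong A(U_{n,n})$. So this ring is generated in corank one, with quadratic relations. The ideal generated by L(μ) consists of all its elements supported in L(μ).*
2. *As a module over the translation group $\Gamma^E$, its degree d part is*
$$\bigoplus_{w\in S_n,\ \operatorname{exc}(w)=d}\mathbb Z\big[\Gamma^E/(\Gamma^E)^w\big],$$
*where exc counts excedances and $(\Gamma^E)^w$ is the subgroup fixed by w.*
3. *The linear relations among the L(ν) of a given rank are generated by: (i) L(ν) = 0 if ν has a loop; (ii) L(ν+γ) = L(ν); (iii) $\sum c_jL(\nu_j)=0$ whenever $\sum c_j\mathbf 1_{\hat P_{\nu_j}}=0$.*
4. *$\mathbb M_n^\Gamma$ is isomorphic, over ℤ, to the subring of $\hat\Pi_\Gamma$ generated by all $[\hat P_\nu]$.*

In §6 we also prove, with rational coefficients, the isomorphism conjectured in [AHR, §5] between lifted polytopes and all tropical cycles.

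The known case Γ = 0 is an input to our proofs. Generation for $L=\mathbb R^E$ is close to what the methods of [AHR] and [Ha] give together. The main new points are the presentation, the basis, and the passage to arbitrary L. No realizability or discreteness is assumed.

## 2. Tools

An *arrangement* means a finite set of hyperplanes $x_i-x_j=\gamma$ with γ ∈ Γ.

### Alcoved polyhedra

The number $\kappa^P_{ij}$ is the shortest-path distance in the weighted digraph of the inequalities defining P. So it lies in Γ ∪ {∞} and satisfies the triangle inequality. It follows that
$$g^P(x)=(g_i^P(x))_i\ \text{ is the largest point of }P\text{ that is}\le x.\tag{1}$$
In particular, P contains the Γ-point $g^P(0)$.

### Valuated matroids

We use these standard facts [DW, Sp, MS]. For a basis B of M, i ∉ B and j ∈ B, put $c^B_{ij}=\mu(B-j+i)-\mu(B)$.

**(V1)** B is a basis of $\mu_p$ if and only if $p_i-p_j\le c^B_{ij}$ for all such i and j. Hence cells are alcoved. Every x ∈ L satisfies $x_i\ge\min_{j\in B}(c^B_{ij}+x_j)$.

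**(V2)** L is closed under ∧ and under adding multiples of $e_E$. For small v we have $\mu_{p+v}=(\mu_p)_v$, and for a matroid N we have $N_{e_G}=N|G\oplus N/G$. So for p ∈ L and small ε > 0, the point $p+\varepsilon e_G$ lies in L exactly when G is a flat of $\mu_p$.

**(V3)** L projects onto $L_F$. If $|B\cap F|=\operatorname{rk}_MF$, then $\mu(B)=(\mu|F)(B\cap F)+(\mu/F)(B\setminus F)$.

By (V2), the blocks of an admissible P are separators of $N_P$. By (V3), pullback gives a map A(μ|F) → A(μ).

Let δ be the largest difference between two finite values of μ. For a nonempty flat F define
$$\Omega_F=\{p\in L: p_i-p_j>\delta\text{ for all }i\in F,\ j\notin F\}.$$
If $p=(y,w)\in\mathbb R^F\times\mathbb R^{E\setminus F}$ satisfies these inequalities, basis exchange shows that every basis of $\mu_p$ meets F in $\operatorname{rk}_MF$ elements. Hence
$$\mu_p=(\mu|F)_y\oplus(\mu/F)_w.\tag{2}$$
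Thus $\Omega_F\to L_F$ is onto. Its fibres $\{w\in L(\mu/F):\max w<\min y-\delta\}$ are connected, since the path $w\wedge(w'+te_{E\setminus F})$, t ≥ 0, joins $w\wedge w'$ to w.

### Chow rings of matroids

For a loopless matroid N, let CH(N) be the ring A(N) formed with Γ = 0. For S ≠ ∅, write $h_S$ for the generator of the form $\min_{i\in S}x_i$. It depends only on the closure of S. This is the simplicial presentation of the Chow ring. We use three results.

**(C1)** [FY, BES; La, §1] The *standard monomials* $h_{G_1}^{a_1}\cdots h_{G_l}^{a_l}$, with flats $\emptyset=G_0\subsetneq\dots\subsetneq G_l$ and $1\le a_i<\operatorname{rk}G_i-\operatorname{rk}G_{i-1}$, form a ℤ-basis. Also $h_S^{\operatorname{rk}S}=0$.

**(C2)** [AHK, Proposition 5.6 and Theorem 6.19; BES] The degree pairing is unimodular. Letting $h_S$ act as $\operatorname{div}\min_{i\in S}x_i$ identifies CH(N) with the integer Minkowski weights on the fine Bergman fan of N.

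**(C3)** [La, §2.2] For a proper nonempty flat G there is a ring map $\varphi_G:\mathrm{CH}(N)\to\mathrm{CH}(N|G)\otimes\mathrm{CH}(N/G)$. It sends $h_S$ to $h_S\otimes1$ if S ⊆ G, and to $1\otimes h_{S\setminus G}$ otherwise.

The defining relations are homogeneous for the join of flats. So, as in [La], $\mathrm{CH}(N)=\bigoplus_G\mathrm{CH}_G(N)$, where $h_{S_1}\cdots h_{S_d}$ lies in the summand $G=\operatorname{cl}(\bigcup S_i)$. By (C1), $\mathrm{CH}_G(N)=\mathrm{CH}_G(N|G)$.

Write $\xi^G$ for the G-component of ξ. Say ξ has *level* ≤ k if $\xi^G=0$ whenever rk G > k.

### Localization

For p ∈ L and $f=\min(a_i+x_i)$, let $S=\arg\min_i(a_i+p_i)$. A flat G of $\mu_p$ contains S exactly when $f(p+\varepsilon e_G)>f(p)$. So the closure of S depends only on $f|_L$. The set attached to f ∧ g is that of f, that of g, or their union. Hence $h_f\mapsto h_S$ defines a ring map
$$\ell_p:A(\mu)\to\mathrm{CH}(\mu_p),$$
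which is onto if $p\in\Gamma^E$. In the case Γ = 0 we denote this map by $\rho_v:\mathrm{CH}(N)\to\mathrm{CH}(N_v)$.

The star at p of a cycle Z ∈ Z(L) is a Minkowski weight on the fine Bergman fan of $\mu_p$. By (C2) it is an element $Z_p\in\mathrm{CH}(\mu_p)$. These elements determine Z, and the pair $(\mu_p,Z_p)$ is constant on the open faces of some arrangement. Taking divisors is a local operation, so Φ is well defined and
$$\Phi(\xi)_p=\ell_p\xi,\qquad Z_{p+v}=\rho_vZ_p\quad\text{for small }v\text{ with }p+v\in L.\tag{3}$$

**Lemma 1.** *Let ξ ∈ CH(N) have level ≤ k, let v ∈ L(N), and let G be a rank k flat of $N_v$. Only the components $\xi^{G'}$ with G′ ⊆ G and $\operatorname{rk}_NG'=k$ contribute to $(\rho_v\xi)^G$. In particular, if G is also a rank k flat of N, then $(\rho_v\xi)^G=(\rho_v(\xi^G))^G$.*

*Proof.* A monomial of $\mathrm{CH}_{G'}(N)$ maps into the summand indexed by $\operatorname{cl}_{N_v}U$ for some U ⊆ G′. If this closure is G, then $k\le\operatorname{rk}_{N_v}G'\le\operatorname{rk}_NG'\le k$. So equality holds throughout and G′ ⊆ G. ∎

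## 3. Local behaviour of the monomials [P,m]

**Lemma 2.** *Let P be admissible over F.*

*(a) For $y\in P^\circ$, we have $\ell_y[P,m]=\prod_Sh_S^{m_S}$. For reduced m, these elements of $\mathrm{CH}_F(N_P)$ are linearly independent.*

*(b) For $y\in L_F\setminus P$, we have $(\ell_y[P,m])^F=0$.*

*(c) For p ∈ L, the element $\ell_p[P,m]$ has level at most $\operatorname{rk}_MF$. If F′ ≠ F is a flat of M with $\operatorname{rk}F'\ge\operatorname{rk}F$, and $p\in\Omega_{F'}$, then its F′-component is zero.*

*Proof.* (a) We have $\kappa_{ij}+y_j\ge y_i$, with equality exactly when j is in the block of i. This gives the formula. Applying (C3) block by block sends these monomials to distinct tensor products of standard monomials.

(b) Let $z=g^P(y)\in P$, so that z ≤ y and z ≠ y. Put $U=\bigcup_i\arg\min_j(\kappa_{ij}+y_j)$. For j ∈ U there is an i with $\kappa_{ij}+y_j=z_i\le\kappa_{ij}+z_j$, so $y_j=z_j$.

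Let λ > 0 be the largest coordinate of y − z, attained on the set J. Then J ∩ U = ∅, and
$$y-\varepsilon e_J=y\wedge\big(z+(\lambda-\varepsilon)e_F\big)\in L_F.$$
By (V2), F∖J is a proper flat of $(\mu|F)_y$ containing U. But $\ell_y[P,m]$ lies in the summand indexed by the closure of U.

(c) The element lies in the summand indexed by $\operatorname{cl}_{\mu_p}U$ for some U ⊆ F. This gives the level bound. If that closure is F′, then (2) gives $\operatorname{rk}_M(F\cap F')\ge\operatorname{rk}_{\mu_p}U=\operatorname{rk}_MF'$. This forces F′ = F. ∎

A *top section* on $L_F$ is a family $s_y\in\mathrm{CH}_F((\mu|F)_y)$, for $y\in L_F$, with two properties:

- It is constant on the open faces of some arrangement refining the cells.
- For each y, we have $s_{y+u}=(\rho_us_y)^F$ for all small u with $y+u\in L_F$.

By (3) and Lemma 1, every ξ ∈ A(μ|F) gives a top section $y\mapsto(\ell_y\xi)^F$.

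**Lemma 3.** *Every top section on $L_F$ comes from an integer combination of monomials [P,m] with P admissible over F and m reduced.*

*Proof.* Fix an arrangement for s. Let P be a closed face of largest dimension such that s is nonzero on $P^\circ$. Take $y\in P^\circ$ and put $N=N_P$.

Let G be a flat of N that is not a union of blocks of P. Then $y+\varepsilon e_G$ lies in an open face of larger dimension, so $(\rho_{e_G}s_y)^F=0$.

On either CH(N) or $\mathrm{CH}(N_{e_G})$, let π be $\varphi_G$ followed by projection onto $\mathrm{CH}_G(N|G)\otimes\mathrm{CH}_{F\setminus G}(N/G)$. The map π kills every summand other than $\mathrm{CH}_F$. Checking on generators gives $\varphi_G\rho_{e_G}=\varphi_G$. Therefore $\pi(s_y)=0$.

Among the standard monomials of $\mathrm{CH}_F(N)$, the map π kills those not involving $h_G$. It sends the others to distinct tensor products of standard monomials. So $h_G$ does not occur in the standard expansion of $s_y$. Hence that expansion involves only unions of blocks.

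Now take $u=\sum_St_Se_S$, with small distinct numbers $t_S$ indexed by the blocks. Then $y+u\in P^\circ$, so $s_y=(\rho_us_y)^F$. If G is a union of blocks, then $\rho_uh_G=h_S$ for a single block S. Thus $s_y$ is an integer combination of products $\prod_Sh_S^{m_S}$.

Such a product lies in $\mathrm{CH}_F$ and is nonzero only if $1\le m_S<\operatorname{rk}_NS$ for all S. Subtract the corresponding combination of the top sections of the [P,m]. By Lemma 2, this kills s on $P^\circ$ and changes nothing outside P.

The result is still constant on open faces. Indeed, for y ∈ P the minimum defining $g_i^P(y)$ is attained on $\{j:y_i-y_j=\kappa_{ij}\}$, which depends only on the open face containing y. Repeating the step in order of decreasing dimension reduces s to zero. ∎

## 4. Hyperplane sections generate

**Proposition 4.** *Φ is surjective.*

*Proof.* Let Z ∈ Z(L), and suppose every $Z_p$ has level ≤ k. We induct on k. If k = 0, then $Z_p$ is a locally constant integer, so Z is a multiple of L. Assume k ≥ 1.

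*Step 1: correct Z on the regions $\Omega_F$.* Let F be a rank k flat of M, and let $p=(y,w)\in\Omega_F$. By (2), (3) and Lemma 1,
$$Z_{p+v}^F=(\rho_v(Z_p^F))^F$$
for small v with p + v ∈ L.

Taking v supported outside F shows that $Z_p^F$ is locally constant on the fibres of $\Omega_F\to L_F$. The fibres are connected, so $s_y=Z_p^F$ is well defined. Taking v = (u,0) gives $s_{y+u}=(\rho_us_y)^F$.

The set $\Omega_F$ is a finite union of open faces of an arrangement, on each of which $(\mu_p,Z_p)$ is constant. By Fourier–Motzkin elimination, their projections are unions of open faces of an arrangement in $\mathbb R^F$. So s is a top section.

Let $\xi_F$ be the combination given by Lemma 3, and replace Z by $Z-\sum_F\Phi(\xi_F)$. By Lemma 2(c), all $Z_p$ still have level ≤ k, and now
$$Z_p^F=0\quad\text{for every rank }k\text{ flat }F\text{ of }M\text{ and every }p\in\Omega_F.\tag{4}$$

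*Step 2: the level has dropped everywhere.* Suppose not. Choose an inclusion-minimal G ⊆ E for which
$$Y=\{p\in L: G\text{ is a rank }k\text{ flat of }\mu_p\text{ and }Z_p^G\ne0\}$$
is nonempty.

The set Y is closed. Indeed, if q is in its closure, then (3) and Lemma 1 give a rank k flat G′ ⊆ G of $\mu_q$ with $Z_q^{G'}\neq0$. Minimality gives G′ = G.

If p ∈ Y, then $p+\varepsilon e_G\in Y$ for all small ε > 0. This follows from Lemma 1, because G is a rank k flat of $\mu_p|G\oplus\mu_p/G$ and $\rho_{e_G}$ is the identity on $\mathrm{CH}_G$.

Hence Y contains a whole ray $p+te_G$, t ≥ 0. For large t, every basis of $\mu_{p+te_G}$ meets G in $\operatorname{rk}_MG$ elements, so $\operatorname{rk}_MG=k$. An element of $\operatorname{cl}_MG\setminus G$ would be a loop of $\mu_{p+te_G}$, so G is a flat of M. The ray therefore enters $\Omega_G$, contradicting (4). ∎

## 5. The relations and the basis

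Let $\mathcal F_k$ be the span of the monomials involving at most k distinct generators. A *shift* of f means f + γ with γ ∈ Γ.

**Lemma 5.** *Let $g_1,\dots,g_k\in V$ and $m_1,\dots,m_k\ge1$. Suppose $g_1$ is the minimum of at most $m_1$ shifted coordinate functions together with shifts of some of $g_2,\dots,g_k$. Then $\prod_th_{g_t}^{m_t}\in\mathcal F_{k-1}$.*

*Proof.* If $f=f_1\wedge\dots\wedge f_l$, then $\prod_i(h_f-h_{f_i})=0$. This follows by induction on l: after multiplying by $h_f-h_{f_l}$, the quadratic relation lets us replace $h_f$ by $h_{f_1\wedge\dots\wedge f_{l-1}}$ in the other factors.

Apply this to $g_1$. Since $h_{x_i}=0$, a multiple of the resulting relation is
$$h_{g_1}^{m_1}\prod_{t\ge2}\big(h_{g_t}^{m_t}-h_{g_1}^{m_t}\big)=0.$$
Expanding proves the lemma. ∎

Let $\tilde A(J)$ be the ring generated by symbols $h_f$, for forms f on $\mathbb R^J$, with the shift relations and quadratic relations but *without* the relations $h_{x_i}=0$. The monomials [P,m] and the filtration $\mathcal F$ make sense in this ring. For J ⊆ E there is a natural map $\tilde A(J)\to A(\mu)$.

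**Lemma 6.** *Let $P_1,\dots,P_l\subseteq\mathbb R^J$ be alcoved polyhedra with the same affine hull and k blocks. If $\sum c_j\mathbf 1_{P_j}=0$ almost everywhere on that hull, then $\sum c_j[P_j,m]\in\mathcal F_{k-1}$ in $\tilde A(J)$.*

*Proof.* For alcoved P, the substitution $f\mapsto f\circ g^P$ respects minima and shifts. So it induces a ring endomorphism $K_P$ of $\tilde A(J)$.

Put $u=x_i$ and $w=x_j+\gamma$, with i ≠ j. Let $H=\{u=w\}$, $H^+=\{u\le w\}$ and $H^-=\{u\ge w\}$. We first show that
$$\mathrm{id}+K_H=K_{H^+}+K_{H^-}.\tag{5}$$
Here $K_{H^+}$ replaces u by u ∧ w, $K_{H^-}$ replaces w by u ∧ w, and $K_H$ does both. Use a prime to denote the effect of $K_H$.

Write a form as $f=(\alpha+u)\wedge(\beta+w)\wedge(\text{other terms})$. If α ≤ β, then $K_{H^+}f=f'$ and $K_{H^-}f=f$. If α > β, the roles are reversed. Factor a monomial as ξη according to these two types. On it, the difference of the two sides of (5) is $(\xi-\xi')(\eta-\eta')$.

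So it suffices to show that $(h_f-h_{f'})(h_g-h_{g'})=0$ for f of the first type and g of the second. We may assume f ≠ f′. Shift so that α = 0 for f and β = 0 for g. Then f ≤ u, g ≤ w, f′ = f ∧ w and g′ = g ∧ u. Therefore
$$f\wedge g=f'\wedge g=f\wedge g'=f'\wedge g'.$$
The alternating sum of the four corresponding quadratic relations is the required identity. This proves (5).

Suppose H meets P, and let Q be H, H⁺ or H⁻. A simple path in the digraph of P ∩ Q uses at most one of the new arcs. So $g^{P\cap Q}=g^P\circ g^Q\circ g^P$. Composing (5) on both sides with the idempotent $K_P$ gives
$$K_P+K_{P\cap H}=K_{P\cap H^+}+K_{P\cap H^-}.$$

Apply this to $\prod_Sh_{x_{i_S}}^{m_S}$, with one index $i_S$ from each block of P. If H cuts P into two full-dimensional pieces, then P ∩ H has k − 1 blocks. Hence
$$[P,m]\equiv[P\cap H^+,m]+[P\cap H^-,m]\pmod{\mathcal F_{k-1}}.$$
Now cut all the $P_j$ into the faces of a common arrangement. ∎

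**Proposition 7.** *In A(μ), for k ≥ 1, the quotient $\mathcal F_k/\mathcal F_{k-1}$ is spanned by the [P,m] with P admissible with k blocks and m reduced.*

*Proof.* Consider $\prod_{t=1}^kh_{f_t}^{m_t}$, where $f_t=\min_i(a_{ti}+x_i)$ and $m_t\geq 1$. Restricting μ to a flat, we may assume that the indices i with some finite $a_{ti}$ span M. Let $f=(f_1,\dots,f_k):L\to\mathbb R^k$.

*Step 1: an adjoint of f.* For $z\in\mathbb R^k$ put $b_i=\max_t(z_t-a_{ti})\in\mathbb R\cup\{-\infty\}$. Then z ≤ f(x) if and only if b ≤ x.

We construct the least point of L above b, as in the tropical nearest-point map (compare [JSY]). Choose a basis B maximizing b(B) − μ(B). Then b is finite on B, and $b_i\le c^B_{ij}+b_j$ for all i ∉ B and j ∈ B. We use only these two properties of B. Define
$$y_j=b_j\quad(j\in B),\qquad y_i=\min_{j\in B}(c^B_{ij}+b_j)\quad(i\notin B).$$
By (V1), B is a basis of $\mu_y$. So is B − j + i for a minimizing j. Thus y ∈ L and y ≥ b. By (V1) again, every x ∈ L with x ≥ b satisfies x ≥ y. Writing y = y(z), we obtain
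$$z\le f(x)\iff y(z)\le x\qquad(x\in L).\tag{6}$$

The two properties of B, and the indices attaining the maxima and minima above, are decided by finitely many comparisons of differences $z_s-z_t$ with elements of Γ. So on each closed chamber Q of a suitable arrangement in $\mathbb R^k$,
$$y_i(z)=z_{\tau(i)}+\gamma_i$$
for some map τ: E → {1,…,k} and some $\gamma_i\in\Gamma$. After refining the arrangement, each y(Q) lies in one cell of L.

*Step 2: cut into chambers.* Composition with f gives a ring map $\tilde A(\{1,\dots,k\})\to A(\mu)$ that sends $[\mathbb R^k,m]$ to our monomial. By Lemma 6, it suffices to treat the image of each [Q,m].

That image is $\prod_th_{\hat z_t}^{m_t}$, where $\hat z=g^Q\circ f$. By (1) and (6), $\hat z(x)$ is the largest point of $\{z\in Q:y(z)\le x\}$.

Suppose τ misses an index s. Then the condition y(z) ≤ x does not involve $z_s$. Maximality forces $\hat z_s=\min_{t\ne s}(\kappa^Q_{st}+\hat z_t)$ on L. By Lemma 5 the image lies in $\mathcal F_{k-1}$.

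Suppose τ is onto. Then y is an order isomorphism from Q onto an admissible polyhedron P with blocks $\tau^{-1}(t)$. By (1), $y(\hat z(x))=g^P(x)$ for x ∈ L. So the image is [P,m].

*Step 3: reduce the exponents.* Suppose $m_S\ge\operatorname{rk}_{N_P}S$ for some block S. Choose i ∈ S and a basis B of $N_P$. By (V1), $\kappa^P_{lj}\le c^B_{lj}$ for l ∉ B and j ∈ B. So for x ∈ L and l ∉ B,
$$\kappa_{il}+x_l\ \ge\ \min_{j\in B}(\kappa_{il}+\kappa_{lj}+x_j)\ \ge\ \min_{j\in B}(\kappa_{ij}+x_j).$$
Thus $g_i^P=\min_{j\in B}(\kappa_{ij}+x_j)$ on L.

Since $g_i^P\le\kappa_{ij}+g_j^P\le\kappa_{ij}+x_j$, we may replace $x_j$ by $g_j^P$ for each j ∈ B∖S. Only $|B\cap S|\le m_S$ coordinate functions remain. Lemma 5 gives $[P,m]\in\mathcal F_{k-1}$. ∎

The next lemma is a case of the broken-circuit basis of the Varchenko–Gelfand ring [VG, DPW]. We include a proof.

**Lemma 8.** *Let $U\subseteq\mathbb R^k$ be open and convex. Consider the ℤ-span of the indicator functions of alcoved polyhedra, restricted to U, modulo equality almost everywhere. It has a basis consisting of the functions $\prod\mathbf 1_{\{z_t-z_s\ge\gamma\}}$, one for each forest of equations with a common solution in U.*

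*Proof.* For s < t, call t the *height* of the hyperplane $z_t-z_s=\gamma$. Call an arrangement *closed* if, whenever it contains $z_t-z_s=\gamma$ and $z_t-z_{s'}=\gamma'$ with s < s′ < t, it also contains $z_{s'}-z_s=\gamma-\gamma'$. Working down through the heights, every arrangement extends to a finite closed one.

So it suffices to show that the forests in a closed arrangement 𝓗 give a basis of C(U,𝓗), the group of integer functions on its chambers in U. We induct on |𝓗|. The cases 𝓗 = ∅ and U = ∅ are clear.

Take H ∈ 𝓗 of largest height t. Put 𝓗′ = 𝓗∖{H}, and let 𝓗″ consist of the hyperplanes of height less than t. Both are closed. Identify H with $\mathbb R^{k-1}$ by forgetting $z_t$. Then the trace of 𝓗′ on H is 𝓗″.

Taking the jump across H gives a map C(U,𝓗) → C(U∩H,𝓗″) with kernel C(U,𝓗′). By induction, the forests omitting H give a basis of the kernel. The forests containing H map bijectively to the forest basis of the target. ∎

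### Proof of Theorems A and B

Proposition 7, together with Lemmas 6 and 8 applied in each stratum, shows that the proposed basis spans A(μ).

We next show that its image under Φ is linearly independent. Suppose Φ(ξ) = 0 for a nontrivial combination. Since Φ is graded and Φ(1) = L, we may write $\xi=\sum c_{P,m}[P,m]$. Among the terms that occur, choose a flat F of largest rank, and then a stratum X over F of largest dimension.

A generic point $y\in X^\circ$ lies in no other occurring stratum over F, and on the boundary of no occurring forest polyhedron of X. Choose $p\in\Omega_F$ over y. By (3) and Lemma 2,
$$0=(\ell_p\xi)^F=\sum_m\Big(\sum_{P}c_{P,m}\mathbf 1_P(y)\Big)\prod_Sh_S^{m_S},$$
where P runs over the forest polyhedra of X. By Lemma 2(a), each inner sum vanishes. By Lemma 8, all these coefficients are zero, a contradiction.

This proves Theorem B and the injectivity of Φ. Proposition 4 gives surjectivity.

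For the pairing, let q ≥ 0 be an integer and $\xi\in A^d(\mu)$. Suppose $\xi\eta\in qA^{r-1}(\mu)$ for all $\eta\in A^{r-1-d}(\mu)$. For $p\in L\cap\Gamma^E$, the weight of Φ(ξη) at p is $\deg(\ell_p\xi\cdot\ell_p\eta)$. Since $\ell_p$ is onto, (C2) shows that $\ell_p\xi\in q\,\mathrm{CH}(\mu_p)$.

Every alcoved cell of Φ(ξ) contains such a point p. So all weights of Φ(ξ) lie in qℤ, and $\xi\in qA^d(\mu)$. ∎

## 6. The ring of all valuated matroids

### Proof of Theorem C(1)

For $L=\mathbb R^E$, the map Φ takes products to stable intersections [AR]. Every L(ν) is alcoved, and every monomial maps to some L(ν) or to zero. So Theorem A gives $\mathbb M_n^\Gamma=Z(\mathbb R^E)\cong A(U_{n,n})$. The statement about ideals is Proposition 4 for μ. ∎

### Proof of Theorem C(2)

Here every subset F is a flat, and the strata are the alcoved affine subspaces of $\mathbb R^F$. Define the *type* of a basis element by forgetting all constants. A type thus consists of F, the blocks, the exponents, and a forest on the blocks. The element 1 has F = ∅.

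The *components* of a type are the unions of the blocks in each tree, together with the singletons outside F. The group $\Gamma^E$ permutes the basis elements of a given type transitively. The stabilizer consists of the vectors constant on each component.

For Γ = 0 there is one basis element of each type. By Hampe's theorem, the number of types of degree d is therefore the Eulerian number counting permutations with d excedances.

A type is a set partition with a one-component type on each part, and degrees add. A permutation is a set partition with a cycle on each part, and excedances add. By induction on n, one-component types and n-cycles have the same counts in each degree. So there is a bijection from types to permutations that takes components to cycles and degree to excedance number. ∎

In particular, the quotient of $\mathbb M_n^\Gamma$ by translations is 𝕄ₙ. The quotient map takes recession fans, so Hampe's linearity of the 𝒢-invariant extends to the underlying matroids of valuated matroids.

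### Lifted polytopes

For a lifted polytope $\hat P$, put $\psi_{\hat P}(p)=\min_{(u,t)\in\hat P}(\langle p,u\rangle+t)$. Let $\operatorname{in}_p\hat P\subseteq\mathbb R^E$ be the projection of the minimizing face.

Linear images and Minkowski sums respect linear relations among indicator functions of polyhedra [Ba]. So does taking the face that minimizes a linear function w. Indeed, the indicator of that face at a point a is
$$\mathbf 1_{\hat P}(a)-\chi\big(\hat P\cap C\cap\{w=w(a)-\varepsilon\}\big),$$
where χ is the Euler characteristic, C is a small cube centred at a, and ε > 0 is much smaller still. Hence $\operatorname{in}_p$ respects these relations.

### Proof of Theorem C(3)

The case Γ = 0 is known. Bergman fans respect relations among indicator functions of base polytopes [EHL]. The indicator functions of nested matroids, with loops allowed, form a ℤ-basis of their span [DF]. The loopless nested matroids give a basis of 𝕄ₙ [Ha].

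For general Γ, relations (i) and (ii) are clear. Relation (iii) holds at every point p, because $\operatorname{in}_{-p}\hat P_\nu$ is the base polytope of $\nu_p$.

Conversely, work in the free abelian group on valuated matroids of the given rank, modulo (i)–(iii). For a matroid N and $p\in\Gamma^E$, let $N^p$ be the valuation B ↦ p(B) on the bases of N. Then $L(N^p)=L(N)+p$.

On each cell N of its matroid subdivision, ν agrees with some $N^p$ up to a constant. We can take $p\in\Gamma^E$ by (V1) and (1). Inclusion–exclusion over the subdivision therefore writes ν as a combination of such $N^p$.

The operation $N\mapsto N^p$ preserves relations (i) and (iii). So by the case Γ = 0, we need only those N for which L(N) is in the basis of Theorem B for Γ = 0. The cycles L(N) + p are then exactly the basis elements for Γ. Each determines its valuated matroid up to (ii). Thus a spanning set of the quotient maps bijectively onto a basis. ∎

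### The polytope algebra

Let Π be McMullen's algebra: the ℚ-span of the indicator functions of rational polytopes in ℝⁿ, modulo rational translations. The map $[Q]\mapsto\exp(\operatorname{div}\psi_Q)$, where $\psi_Q(p)=\min_{u\in Q}\langle p,u\rangle$, is an isomorphism from Π onto the ring of fan cycles with rational weights [FS, JY].

Define $\hat\Pi$ in the same way from lifted polytopes, with vertices and translations in $\mathbb Q^n\times\mathbb R$.

**Proposition 9.** *The map $\operatorname{ch}[\hat P]=\exp(\operatorname{div}\psi_{\hat P})$ is a ring isomorphism from $\hat\Pi$ onto the ring of all tropical cycles in ℝⁿ with rational weights.*

*Proof.* The star of $\operatorname{ch}[\hat P]$ at p corresponds to $[\operatorname{in}_p\hat P]\in\Pi$. So ch is well defined, and ch ξ = 0 exactly when $\operatorname{in}_p\xi=0$ for all p. It is multiplicative because ψ is additive under Minkowski sums. Taking logarithms shows that its image contains all hypersurfaces, so it is onto by [AHR].

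For injectivity, define a linear map $\sigma_p:\Pi\to\hat\Pi$ by
$$Q\mapsto\{(u,t):u\in Q,\ \langle p,u\rangle+t\ge0\}.$$
For fixed Q, the class $\sigma_p[Q]$ depends only on the affine space $\Lambda=\{q:q-p\text{ is constant on }Q\}$. This space has codimension dim Q. By inclusion–exclusion, these classes span $\hat\Pi$.

Suppose $0\ne\xi=\sum c_j\sigma_{p_j}[Q_j]$ is in the kernel, with $d=\max\dim Q_j$ as small as possible. For each occurring space Λ of codimension d, choose q ∈ Λ outside the other occurring spaces of that codimension. Then
$$0=\operatorname{in}_q\xi=\sum_{\Lambda_j=\Lambda}c_j[Q_j]+(\text{polytopes of dimension}<d).$$
Applying $\sigma_q$ rewrites the Λ-terms of ξ using polytopes of smaller dimension. Doing this for each Λ contradicts the choice of d. ∎

### Proof of Theorem C(4)

For $f=\min(a_i+x_i)$, let $\Delta_f$ be the lifted polytope with vertices $(e_i,a_i)$ for finite $a_i$. It is $\hat P_\nu$ for a rank one ν. We claim that $\theta(h_f)=[\Delta_f]-1$ defines a ring map $A(U_{n,n})\to\hat\Pi_\Gamma$.

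The linear relations hold by translation invariance. For the quadratic relation, put $C=\Delta_{f\wedge g}=\operatorname{conv}(\Delta_f\cup\Delta_g)$. Then 2C is the union of the sets $t\Delta_f+(2-t)\Delta_g$ for 0 ≤ t ≤ 2. By convexity, the values of t for which this set contains a given point form an interval.

The ranges t ≥ 1 and t ≤ 1 give $C+\Delta_f$ and $C+\Delta_g$. These two sets therefore have union 2C and intersection $\Delta_f+\Delta_g$. This says exactly that $([C]-[\Delta_f])([C]-[\Delta_g])=0$, so θ is well defined.

Composing θ with $\hat\Pi_\Gamma\to\hat\Pi$ and then ch sends $h_f$ to $e^{h_f}-1$. This composite preserves the lowest-degree term of every element. Since $A(U_{n,n})$ is torsion-free, θ is injective.

Finally, let ν be any valuated matroid. The divisor of $\psi_{\hat P_\nu}$ is alcoved by (V1). By Theorem A there are forms $f_i$ and $g_j$ such that $\psi_{\hat P_\nu}+\sum f_i-\sum g_j$ has zero divisor. This function is then affine, with integer slope and constant term in Γ. Hence
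$$[\hat P_\nu]\prod_i[\Delta_{f_i}]=\prod_j[\Delta_{g_j}].$$
Each $1+h_f$ is a unit of $A(U_{n,n})$, since $h_f$ is nilpotent. So $[\hat P_\nu]$ lies in the image of θ, and that image is the stated subring. ∎
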